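\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\adp}{\mathsf{AD}^+}
\newcommand{\dcr}{\mathsf{DC}_{\mathbb R}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\R}{\mathbb R}
\newcommand{\hc}{\mathrm{HC}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conc}{{}^\frown}
\newcommand{\res}{\upharpoonright}
\newcommand{\ih}{\hat\imath}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
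\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mS}{\mathbb S}

\title{Full normalization for mouse pairs without $\adp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}
\section{Introduction}

An iteration strategy \emph{fully normalizes well} if whatever it reaches by a stack of normal trees it also reaches, with the same tail strategy, by one normal tree. Siskind and Steel prove under $\adp$ that the strategy $\Sigma$ of a strongly stable mouse pair has this property for the finite stacks they call simple \cite[Theorem 4.21]{SS}. They deduce it from \emph{very strong hull condensation}: a tree that has a weak tree embedding into a tree by $\Sigma$ is itself by $\Sigma$ \cite[Theorem 4.18]{SS}. Neither conclusion mentions determinacy. It is needed because strategies are compared, as in \cite{book}, inside a model with a Woodin cardinal that is closed under them, and $\adp$ supplies such a model.

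We weaken the hypothesis in two ways. First, both theorems hold under $\ad+\dcr$, for pure extender pairs and least branch hod pairs alike (Corollary \ref{adcor}). Indeed, every mouse pair then lies in an inner model of $\adp$.

Second, for a class of pure extender pairs no determinacy is needed. Say that $M$ has \emph{few Woodin cardinals} if its Woodin cardinals have order type less than its least measurable cardinal. This holds, for example, if there are finitely many of them. The proper initial segments of $M$ may contain arbitrarily many Woodin cardinals, or superstrong cardinals. We prove in $\zfc$ that if such an $M$ is countable and has degree $0$, and $(M,\Sigma)$ is a pure extender pair with scope $H_\theta$ for some $\theta\ge\omega_2$, then $\Sigma$ has very strong hull condensation and is positional on countable non-dropping stacks (Theorems \ref{positional} and \ref{vshc}).

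The main new step is a comparison argument that uses no background construction and applies to all countable strongly stable mouse pairs. If two strategies for a premouse differ, then there is a tree $\cW$ on which they choose different branches, but after which they agree completely on the common part model $M(\cW)$ (Theorem \ref{settle}). To see this, suppose not, and absorb one disagreement after another into $\cW$ for $\omega_1$ steps. The two strategies produce different direct limit systems. However, each direct limit can also be computed by comparing the earlier trees, and that comparison never consults the disputed last branch. So the two systems have the same limits, and by reflection they have the same maps on a club. This is impossible, because the maps remember which branches were chosen.

There is closely related earlier work. Schlutzenberg \cite{full} obtains full normalization for transfinite stacks without determinacy, for ordinary premice. He assumes a form of condensation under weak tree embeddings, which he derives from the weak Dodd--Jensen property for pure extender mice. The strategy of a mouse pair is not required to have that property. Steel \cite{suslin} obtains Suslin representations for mouse pairs from embeddings into a direct limit tree. We borrow this idea, but his limit is built using $\adp$ and \cite{SS}, so we use a different one. Comparison of trees by a single strategy is due to Schlutzenberg and Siskind \cite{stacks,SS}. Iterating away strategy disagreements for $\omega_1$ steps and then reflecting is the idea of Sargsyan's diamond comparison \cite{sargsyan}, which uses stronger assumptions on the strategies.

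One would like to have the theorems of \cite{SS} in $\zfc$ for all mouse pairs of sufficient scope. We do not prove this. Our argument needs every Woodin cardinal of a non-dropping iterate to be a cutpoint and the image of a Woodin cardinal of $M$. We also keep the restriction to simple stacks, and in $\zfc$ the passage from very strong hull condensation to full normalization still needs two auxiliary hypotheses (Corollary \ref{zfccor}).

Section 1 collects the results we quote and proves a bookkeeping lemma for meta-trees. Section 2 treats $\ad$. Section 3 contains the comparison argument, and Section 4 applies it. We use the definitions and notation of \cite{SS} and \cite{book}. In particular, premice are Jensen-indexed pfs premice, and trees are plus trees.

\section{Mouse pairs and meta-iteration trees}

None of the results quoted in this section uses determinacy.

\subsection{Mouse pairs}

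Stacks are maximal, and $\ih^s$ is the possibly partial embedding along the main branch of $s$. We write $\pi\colon(P,\Sigma)\to(Q,\Lambda)$ when $\pi$ is nearly elementary and $\Sigma=\Lambda^\pi$. If $\cW$ has limit length, then $M(\cW)$ is its common part model, regarded as a passive premouse of degree $0$ and height $\delta(\cW)$. A tree on $M(\cW)$ lifts to a tree with the same extenders on $M^{\cW}_d$, for any cofinal wellfounded branch $d$. We identify the two trees; by internal lift consistency this respects strategies.

\begin{fact}[\cite{book,SS}]\label{pairs}
Let $(M,\Sigma)$ be a mouse pair.
\begin{enumerate}
\item[(a)] Its tails, initial segments and pullbacks under nearly elementary maps are mouse pairs. Iteration maps are maps of pairs.
\item[(b)] $\Sigma$ is determined by its action on countable $\lambda$-separated trees, and $\Sigma\res\hc$ is computed from this action by a recursion over $\hc$ \cite[1.34, 1.35, 2.17]{SS}.
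\item[(c)] (Dodd--Jensen, \cite[9.3.4]{book}.) If $Q$ is an initial segment of the last model of a stack $t$ by $\Sigma$ and $j\colon(M,\Sigma)\to(Q,\Sigma_{t,Q})$, then $t$ does not drop, $Q$ is its last model, and $i^t(x)\le j(x)$ for all ordinals $x\in M$.
\item[(d)] If $s$ is a countable non-dropping stack of normal trees by $\Sigma$, then there are a non-dropping tree $\cT$ by $\Sigma$ and $\sigma\colon(M^s_\infty,\Sigma_s)\to(M^{\cT}_\infty,\Sigma_{\cT})$ with $\sigma\circ i^s=i^{\cT}$ \cite[2.17 and its proof]{SS}.
\end{enumerate}
\end{fact}

\begin{fact}[{The zipper argument, \cite{MS}, \cite[6.10]{outline}}]\label{zipper}
Let $d_0\ne d_1$ be cofinal wellfounded branches of $\cW$, and $\delta=\delta(\cW)$. Then $\delta$ is Woodin with respect to all its subsets in $M^{\cW}_{d_0}\cap M^{\cW}_{d_1}$, as witnessed by extenders of $M(\cW)$. Also $\ran(\ih_{d_0})\cap\ran(\ih_{d_1})\cap\delta$ is bounded in $\delta$.
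\end{fact}

\subsection{Meta-trees}

Our meta-trees are countable, simple (without gratuitous drops) and $\lambda$-separated. A meta-tree is by the induced meta-strategy $\Sigma^*$ iff all its trees are by $\Sigma$.

Let $M$ be countable, and suppose $\Sigma$ also acts on trees of length $\omega_1$. Let $\cI$ be the set of countable $\lambda$-separated trees of successor length by $\Sigma$. For $\cT,\cV\in\cI$, write $\cT\to\cV$ if $\cV$ is the last tree of a meta-tree on $\cT$ by $\Sigma^*$. Write $\cT\Rightarrow\cV$ if in addition its main branch does not drop. In that case the meta-tree gives an extended tree embedding $\Phi_{\cT,\cV}$.

\begin{fact}[Schlutzenberg, Siskind]\label{meta}\
\begin{enumerate}
\item[(a)] At a limit stage, $\Sigma^*$ chooses the unique branch whose limit tree continues the common part according to $\Sigma$. The whole limit tree is then by $\Sigma$ \cite[2.9]{SS}.
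\item[(b)] The meta-tree witnessing $\cT\to\cV$ is unique. If $\cT\to\cU\to\cV$, then $\cT\to\cV$, and every exit extender of the meta-tree from $\cU$ to $\cV$ is an exit extender of the one from $\cT$ to $\cV$. Moreover $\cT\Rightarrow\cV$ iff $\cT\Rightarrow\cU\Rightarrow\cV$, and then $\Phi_{\cT,\cV}=\Phi_{\cU,\cV}\circ\Phi_{\cT,\cU}$ \cite[2.11, 2.12, \S3.1]{SS}.
\item[(c)] For nonempty countable $X\subseteq\cI$ there is a $\cV\in\cI$ such that $\cT\to\cV$ for all $\cT\in X$, and $\cT\Rightarrow\cV$ for some $\cT\in X$ \cite[2.14]{SS}. As $\cV$ is obtained by least disagreement, no extender of $\cV$ is an exit extender of all these meta-trees.
\end{enumerate}
\end{fact}

We need to locate the extenders of the last tree of a meta-tree. A \emph{position} of a tree $\cV$ is a $\zeta$ with $\zeta+1<\lh(\cV)$. For a tree embedding $\Phi$ with maps $u,v$, let
\[
I(\Phi)=\{\zeta\mid \zeta+1\in(v(\gamma),u(\gamma)]\text{ for some }\gamma\},
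\]
where the interval is taken in the tree order. The definition of tree embedding gives:
\begin{quote}
$(\dagger)$ If $\eta$ precedes $\gamma$ in the source tree, then the positions used along $(v(\eta),u(\gamma)]$ are the $u$-images of those used along $(\eta,\gamma]$, together with some members of $I(\Phi)$.
\end{quote}
Consequently
\begin{equation}\label{comp}
u^\Psi[I(\Phi)]\subseteq I(\Psi\circ\Phi)\subseteq u^\Psi[I(\Phi)]\cup I(\Psi).
\end{equation}

Let $\mS$ be a meta-tree, with trees $\cS_\nu$, exit extenders $F_\nu$ and last tree $\cV$. Let $\alpha_\nu$ be the position at which $F_\nu$ is used in $\cV$, and let $\beta_\nu$ be the $\cV$-predecessor of $\alpha_\nu+1$. We call the $\alpha_\nu$ \emph{exit positions}. For a node $\zeta$ of $\cV$, let $\nu(\zeta)$ be the least $\nu$ with $\zeta\le\alpha_\nu$, or the last node of $\mS$ if there is none. Then $\cS_{\nu(\zeta)}$ and $\cV$ agree through the node $\zeta$. If the base tree is $\lambda$-separated, then $\alpha_\nu$ is the first place where $\cV$ departs from $\cS_\nu$: there $\cS_\nu$ ends or uses a longer extender.

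\begin{lemma}\label{book}
Let $\nu_0$ be a node on the main branch of $\mS$ beyond which that branch does not drop. Let $\Phi$, with maps $u,v$, be the embedding of $\cS_{\nu_0}$ into $\cV$. Call $\nu+1$ a \emph{main step} if it is on the main branch above $\nu_0$.
\begin{enumerate}
\item[(a)] The positions outside $\ran(u)$ are those in the ordinal intervals $[\beta_\nu,\alpha_\nu]$ with $\nu+1$ a main step, and $I(\Phi)=\{\alpha_\nu\mid\nu+1\text{ is a main step}\}$.
\item[(b)] If $\zeta=u(\gamma)$ is a position and $\nu(\zeta)\ge\nu_0$, then $\zeta$ is not an exit position, $\nu(\zeta)$ is on the main branch, and the embedding of $\cS_{\nu_0}$ into $\cS_{\nu(\zeta)}$ already sends $\gamma$ to $\zeta$.
\item[(c)] Suppose the last node of $\mS$ is a limit, and let $\mu=\sup_\nu\alpha_\nu$. Then the main branch of $\mS$ is determined by $[0,\mu)_{\cV}$, the exit positions, and the tree order of $\mS$ below its last node.
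\end{enumerate}
\end{lemma}

\begin{proof}
(a) For one step this is the definition of quasi-normalization. If $\nu+1<\nu'+1$ are main steps, then $\crit(F_{\nu'})>\hat\lambda(F_\nu)$, so $\beta_{\nu'}>\alpha_\nu$. Thus the later step fixes the earlier intervals, and $\beta_{\nu'}$ is in the range of the $u$-map built so far. The step adds $[\beta_{\nu'},\alpha_{\nu'}]$ to the complement of the range and adds $\alpha_{\nu'}$ to $I$. Direct limits add nothing.

(b) If $\nu+1$ has predecessor $\eta$ in $\mS$, then $\beta_\nu\le\alpha_\eta$. Were $\nu(\zeta)$ off the main branch, there would be a main step $\nu+1$ with predecessor $\eta<\nu(\zeta)\le\nu$. Then $\beta_\nu\le\alpha_\eta<\zeta\le\alpha_\nu$, contrary to (a). So $\nu(\zeta)$ is on the main branch, and we are done if it is the last node. Otherwise let $\nu+1$ be the next main step. Since $\zeta\le\alpha_\nu$, (a) gives $\zeta<\beta_\nu\le\alpha_{\nu(\zeta)}$. So $\zeta$ is not an exit position, and all later maps are the identity up to $\zeta$.

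(c) Let $\gamma$ be least with $u(\gamma)\ge\mu$, so that $v(\gamma)\le\mu$. The positions from $v(\gamma)$ up to but excluding $u(\gamma)$ are outside $\ran(u)$, hence below $\mu$. So $\mu=u(\gamma)$. By $(\dagger)$, (a) and (b), for all large $\zeta$ used along $[0,\mu)_{\cV}$, either $\zeta=\alpha_\nu$ and $\nu+1$ is on the main branch, or $\zeta$ is not an exit position and $\nu(\zeta)$ is on the main branch. These nodes are cofinal in the main branch.
\end{proof}

\section{Direct limits of trees under $\ad$}

In this section we assume $\mathsf{ZF}+\ad+\dcr$, and $(M,\Sigma)$ is a mouse pair with scope $\hc$. Since $\omega_1$ is measurable, trees of length $\omega_1$ have cofinal branches, and Fact \ref{meta} applies. The relation $\Rightarrow$ need not be directed, because of drops. We first cut $\cI$ into directed pieces.

\begin{lemma}\label{pieces}
There is a partition $\langle\cI_\rho\mid\rho<\rho^*\rangle$ of $\cI$, indexed by ordinals and definable from $\cI$, such that every countable subset of $\cI_\rho$ has a $\Rightarrow$-upper bound in $\cI_\rho$.
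\end{lemma}

\begin{proof}
Say that $\cV$ \emph{compares} $X$ if $\cT\to\cV$ for all $\cT\in X$ and $X_{\cV}=\{\cT\in X\mid\cT\Rightarrow\cV\}$ is nonempty. The set $X_{\cV}$ does not depend on $\cV$. For let $\cV'$ also compare $X$, and let $\cV''$ compare $\{\cV,\cV'\}$, say with $\cV\Rightarrow\cV''$. By Fact \ref{meta}(b), $X_{\cV''}=X_{\cV}\neq\emptyset$. This forces $\cV'\Rightarrow\cV''$, so also $X_{\cV''}=X_{\cV'}$.

Put $\cU<\cT$ iff for some (equivalently, every) $\cV$ comparing $\{\cT,\cU\}$ we do not have $\cT\Rightarrow\cV$. If $\cV$ compares $X$ and $\cU\in X_{\cV}$, then $\cV$ compares $\{\cT,\cU\}$ for each $\cT\in X$. It follows that $X_{\cV}$ is the set of $<$-minimal elements of $X$. By Fact \ref{meta}(c) and $\dcr$, $<$ is wellfounded. Let $\cI_\rho$ be the set of trees of rank $\rho$.

If $X\subseteq\cI_\rho$ is countable and $\cV$ compares $X$, then all members of $X$ are minimal, so $\cV$ is an upper bound. Fix $\cT\in X$. Given any $\cU$, let $\cV'$ compare $\{\cT,\cV,\cU\}$. Then $\cT\Rightarrow\cV'$ iff $\cV\Rightarrow\cV'$, and so $\cU<\cT$ iff $\cU<\cV$. Hence $\cV\in\cI_\rho$.
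\end{proof}

\begin{theorem}\label{adthm}
Assume $\ad+\dcr$, and let $(M,\Sigma)$ be a mouse pair with scope $\hc$. Then $L(\Sigma,\R)$ satisfies $\adp$, and $\Sigma$ is Suslin and co-Suslin there.
\end{theorem}

\begin{proof}
Let $A$ be the set of reals coding members of $\cI$. By Fact \ref{pairs}(b), $L(\Sigma,\R)=L(A,\R)$, and we may work in this model.

Let $\cW_\rho$ be the direct limit of $\cI_\rho$ under the embeddings $\Phi_{\cT,\cV}$. Every countable subsystem has an upper bound, so by $\dcr$ and \cite[1.11, 1.14]{SS} the limit is wellfounded. Thus $\cW_\rho$ is a tree on $M$, and each member of $\cI_\rho$ has a tree embedding into it.

Define a \emph{loose embedding} like a tree embedding, except that at limit $\gamma$ we require only $v(\gamma)\ge\sup_{\eta<\gamma}(u(\eta)+1)$. A loose embedding yields a tree embedding. Indeed, that supremum lies on the branch to $v(\gamma)$, because branches are closed. We can take it as the new $v(\gamma)$, with the direct limit map as the new $s_\gamma$.

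We claim that a countable $\lambda$-separated tree $\cS$ of successor length is in $\cI$ iff it has a loose embedding into some $\cW_\rho$. The forward direction is clear. Conversely, a loose embedding of $\cS$ mentions countably many nodes of $\cW_\rho$ and points of its models. That it is a loose embedding is a countable conjunction of statements about finitely many of these at a time. The statements concern the order, the tree order, successors, drops, exit extenders, branch embeddings, and satisfaction in the models. By the construction of the direct limit, each of them holds of the preimages in all sufficiently large $\cT\in\cI_\rho$. By Lemma \ref{pieces}, one $\cT$ works for all of them. So $\cS$ is a pseudo-hull of $\cT$, and is by $\Sigma$ by strong hull condensation.

The models of $\cW_\rho$ are canonically wellordered, so a loose embedding is coded by an $\omega$-sequence of ordinals. Relative to a code for $\cS$ that includes the satisfaction relations of its models, the statements just listed are closed conditions on this sequence. The embedding also witnesses that the coded object is wellfounded. Letting the first entry of the sequence specify $\rho$, we obtain a Suslin representation of $A$.

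A real is outside $A$ iff either it does not code a $\lambda$-separated tree of successor length, which is a $\mathbf\Sigma^1_1$ condition, or it codes a tree $\cS$ such that $(\cS\res\lambda)\conc c\in\cI$ for some limit $\lambda<\lh(\cS)$ and some $c\ne[0,\lambda)_{\cS}$. So the complement of $A$ is also Suslin.

We finish with a known fact. If $\ad+\dcr+V=L(A,\R)$ holds and $A$ is Suslin and co-Suslin, then $\adp$ holds and all sets $\mathbf\Delta^2_1$ in $A$ are Suslin and co-Suslin. (The analysis of \cite{extent} relativizes to $A$. It gives the last assertion and $\Sigma_1$-reflection to the Suslin co-Suslin sets, which implies $\adp$ by a theorem of Woodin \cite[Theorem 1]{reflection}.) By Fact \ref{pairs}(b), $\Sigma$ is $\mathbf\Delta^2_1$ in $A$.
\end{proof}

\begin{corollary}\label{adcor}
Assume $\ad+\dcr$, and let $(M,\Sigma)$ be a mouse pair with scope $\hc$.
\begin{enumerate}
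\item[(a)] Every countable tree with a weak tree embedding into a countable tree by $\Sigma$ is by $\Sigma$.
\item[(b)] If $M$ is strongly stable and $s$ is a simple stack by $\Sigma$ with last pair $(N,\Sigma_s)$, then there is a unique normal $\lambda$-tight tree by $\Sigma$ with last pair $(N,\Sigma_s)$.
\end{enumerate}
\end{corollary}

\begin{proof}
These are the conclusions of \cite[4.18, 4.21]{SS}. They hold in $L(\Sigma,\R)$ by Theorem \ref{adthm}, and they are statements about $(\hc,\in,\Sigma)$.
\end{proof}

\section{Comparing strategies on a common part model}

From now on we work in $\zfc$. All pairs have scope $H_\theta$ for a fixed regular $\theta\ge\omega_2$. In this section $N$ is countable and strongly stable, and $(N,\Lambda_0)$ and $(N,\Lambda_1)$ are mouse pairs.

\begin{definition}
A \emph{divergence} is a triple $D=(\cW,d_0,d_1)$ such that $\cW$ is a countable $\lambda$-separated tree of limit length by both strategies, $d_i=\Lambda_i(\cW)$, and $d_0\ne d_1$. We write $D(i)=\cW\conc d_i$. The divergence is \emph{settled} if
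\[
(\Lambda_0)_{D(0),M(\cW)}=(\Lambda_1)_{D(1),M(\cW)}.
\]
\end{definition}

\begin{theorem}\label{settle}
If $\Lambda_0\ne\Lambda_1$, then there is a settled divergence.
\end{theorem}

Trees and meta-trees on side $i$ are understood to be by $\Lambda_i$ and $\Lambda_i^*$.

\subsection{Minimal divergences}

A meta-tree on $D(i)$ is \emph{bounded} if $\alpha_\nu$ is a position of $\cS_\nu$ whenever $F_\nu$ is defined and the branch to $\nu$ does not drop. In other words, at such nodes the exit extender comes from below the last branch. No step then acts at the last node of a non-dropping tree. So if the branch to $\nu$ does not drop, the $u$-images of the positions of $\cW$ are cofinal in the last node of $\cS_\nu$.

A divergence $D'$ is a \emph{successor} of $D$ if, for both $i$, $D'(i)$ is an initial segment of the last tree of a bounded meta-tree on $D(i)$. It is a \emph{proper} successor if this can be witnessed so that, for some $i$, the main branch drops or the initial segment is proper. We call $D$ \emph{minimal} if no finite chain of successors starting from $D$ has a proper step. Successors of minimal divergences are minimal.

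\begin{lemma}\label{minimal}
If $\Lambda_0\ne\Lambda_1$, then there is a minimal divergence.
\end{lemma}

\begin{proof}
Divergences exist by Fact \ref{pairs}(b). If none is minimal, there are an $i$ and a chain $\langle D_n\mid n<\omega\rangle$ of successors with infinitely many steps that are proper on side $i$. Let $\mu_n$ be the last node of $D_n(i)$.

A bounded meta-tree on $D_n(i)$ can be applied to any tree $\cT$ by $\Lambda_i$ that end-extends $D_n(i)$, using the same exit extenders and tree order. At dropping nodes this produces the same trees. At non-dropping nodes it produces end-extensions, and the $u$-map sends $\mu_n$ to the last node of the shorter tree. The new meta-tree is by $\Lambda_i^*$ by Fact \ref{meta}(a), since the common parts are unchanged.

We therefore get $\cT_0\to\cT_1\to\cdots$ with $\cT_n$ extending $D_n(i)$. Apply Fact \ref{meta}(c) to these trees to get $\cV$. By Fact \ref{meta}(b), $\cT_n\Rightarrow\cT_{n+1}\Rightarrow\cV$ for all large $n$. The images of the $\mu_n$ in $\cV$ are then eventually nonincreasing, and they decrease infinitely often. This is impossible.
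\end{proof}

The next lemma says that meta-trees on the two sides run in parallel for as long as their last trees agree.

\begin{lemma}\label{twins}
Let $D=(\cW,d_0,d_1)$ be a divergence, and let $\mS^i$ witness $D(i)\to\cV_i$. Suppose $\cV_0\res\zeta+1=\cV_1\res\zeta+1$. Then $\nu=\nu(\zeta)$ is the same for $\mS^0$ and $\mS^1$. Up to the node $\nu$, the two meta-trees are bounded and have the same tree order and exit extenders. Moreover:
\begin{enumerate}
\item[(a)] if the branch to $\nu$ drops, then $\cS^0_\nu=\cS^1_\nu$;
\item[(b)] otherwise $\cS^0_\nu$ and $\cS^1_\nu$ are obtained by adding distinct last branches to one tree of limit length $>\zeta$, and the two embeddings of $\cW$ into that tree are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on nodes $\eta$ that, as long as all earlier exit positions are below $\zeta$, the assertions hold at $\eta$, apart from the lower bound on the length in (b).

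Suppose they hold at $\eta$. If neither $\cV_i$ departs from $\cS^i_\eta$ at a position below $\zeta$, then $\eta=\nu(\zeta)$ on both sides. The trees $\cS^i_\eta$ then agree through the node $\zeta$, which gives the lower bound in (b).

Otherwise let $\alpha<\zeta$ be the least position at which one of them departs. The trees $\cS^i_\eta$ agree through the node $\alpha$, so in case (b), $\alpha$ is below their last node. Thus $\cS^0_\eta$ and $\cS^1_\eta$ behave alike at $\alpha$, as do $\cV_0$ and $\cV_1$. So both sides depart at $\alpha$, with the same exit extender. It is applied to the same node of the meta-tree. Whether the step drops, and everything it produces except the last branch, is determined by data common to the two sides.

At a limit node, the two meta-trees choose the same branch by Lemma \ref{book}(c). So their direct limits are again equal, or equal except for the last branch.

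Finally, the last branches stay distinct at non-dropping nodes. By $(\dagger)$ and Lemma \ref{book}(a), the positions in $\ran(u)$ used along the last branch on side $i$ are exactly the images of the positions used along $d_i$.
\end{proof}

\subsection{Proof of Theorem \ref{settle}}

Suppose no divergence is settled. We construct divergences $D_\xi=(\cW_\xi,d_0^\xi,d_1^\xi)$ for $\xi<\omega_1$, starting with a minimal $D_0$, such that
\[
D_\eta(i)\Rightarrow D_\xi(i)\qquad(\eta<\xi,\ i=0,1).
\]
Let $\mS_i^{\eta,\xi}$ be the witnessing meta-tree, and let $\Phi_i^{\eta,\xi}$ and $u_i^{\eta,\xi}$ be its embedding and $u$-map. These commute by Fact \ref{meta}(b). Lemma \ref{twins} applies at every position of $\cW_\xi$. So the $\mS_i^{\eta,\xi}$ are bounded, and every $D_\xi$ is minimal. Also $\mS_0^{\eta,\xi}$ and $\mS_1^{\eta,\xi}$ have the same exit positions. By Lemmas \ref{book}(b) and \ref{twins}(b), for positions $\gamma,\gamma'$ of $\cW_\eta$,
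\begin{equation}\label{origin}
u_0^{\eta,\xi}(\gamma)=u_1^{\eta,\xi}(\gamma')\ \Longrightarrow\ \gamma=\gamma'.
\end{equation}

\paragraph{The successor step.}
As $D_\xi$ is not settled, there is a countable $\lambda$-separated tree $\cU_\xi$ on $M(\cW_\xi)$, by both tail strategies, for which they choose branches $b_0^\xi\ne b_1^\xi$. Consider the meta-trees $\mathbb V(D_\xi(i),\cU_\xi\conc b^\xi_i)$ of the quasi-normalizations. They are by $\Lambda_i^*$, since $\Lambda_i$ quasi-normalizes well. They are bounded, since $\cU_\xi$ is on $M(\cW_\xi)$.

They also have the same exit extenders. For these are the images of the extenders of $\cU_\xi$ under the normalization maps. On the models of $\cU_\xi$, viewed as a tree on $M(\cW_\xi)$, those maps are computed from the action of the tree embeddings on the exit levels of $\cW_\xi$. The last branch $d_i^\xi$ plays no part in this.

So the two last trees agree below the supremum $\mu$ of the exit positions. By Lemma \ref{book}(c), their branches to $\mu$ differ. Cutting both trees at the node $\mu$ gives a divergence $D_{\xi+1}$ that is a successor of $D_\xi$. By minimality, neither meta-tree drops along its main branch and nothing has been cut off. Thus
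\[
\mS_i^{\xi,\xi+1}=\mathbb V(D_\xi(i),\cU_\xi\conc b_i^\xi).
\]

\paragraph{The limit step.}
Let $\lambda<\omega_1$ be a limit. Apply Fact \ref{meta}(c) on side $i$ to $\{D_\xi(i)\mid\xi<\lambda\}$, obtaining $\cV_i$. By Fact \ref{meta}(b), $D_\xi(i)\Rightarrow\cV_i$ for every $\xi<\lambda$.

Suppose $\cV_0\res\zeta+1=\cV_1\res\zeta+1$. The two trees cannot both end at $\zeta$, by Lemma \ref{twins}(b). Suppose $\cV_i$ uses $E$ at $\zeta$. Choose $\xi$ such that $\zeta$ is not an exit position of the meta-tree from $D_\xi(i)$ to $\cV_i$. The tree at its node $\nu(\zeta)$ uses $E$ at $\zeta$. By Lemma \ref{twins}, so does the corresponding tree on the other side. Therefore $\cV_{1-i}$ uses at $\zeta$ either $E$ or a shorter extender. By symmetry, both trees use $E$.

Hence $\cV_0$ and $\cV_1$ first differ in their branches to some limit node $\mu$. Cutting them at $\mu$ gives a divergence $D_\lambda$. For each $\xi<\lambda$ and each $i$, the meta-tree from $D_\xi(i)$ to $\cV_i$ is bounded up to its node $\nu(\mu)$, by Lemma \ref{twins}. So $D_\lambda$ is a successor of $D_\xi$, and by minimality the tree at that node ends at $\mu$. If $\cV_i$ went beyond $\mu$, then $\mu$ would be an exit position for every $\xi$, contrary to Fact \ref{meta}(c). So $\cV_i=D_\lambda(i)$, and the construction continues.

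\paragraph{Claim.}
\emph{For limit $\lambda$ and each $i$, every position of $\cW_\lambda$ is in $\ran(u_i^{\xi,\lambda})$ for some $\xi<\lambda$.}

\medskip
Fix a position $\zeta$. The ranges increase with $\xi$ and are cofinal in $\lh(\cW_\lambda)$. So the least element of $\ran(u_i^{\xi,\lambda})$ that is $\ge\zeta$ is eventually constant, with value $\zeta^*$ say. Suppose $\zeta^*>\zeta$. Let $\alpha+1$ be the least node above $\zeta$ on the branch of $\cW_\lambda$ to $\zeta^*$. For all large $\xi$, the maps of $\Phi_i^{\xi,\lambda}$ satisfy $v(\gamma)\le\zeta<\zeta^*=u(\gamma)$ for some $\gamma$. Thus $\alpha\in I(\Phi_i^{\xi,\lambda})$, and $\alpha$ is an exit position of $\mS_i^{\xi,\lambda}$. By Fact \ref{meta}(b) it is one for all $\xi<\lambda$, contrary to Fact \ref{meta}(c). This proves the claim.

\paragraph{Reflection.}
The direct limit of the ordinals $\lh(\cW_\xi)$, $\xi<\omega_1$, under the maps $u_i^{\eta,\xi}$ is wellordered. Identify it with an ordinal, and let $u_i^{\xi,\omega_1}$ be the limit maps. Take a countable elementary submodel of a large $H_\chi$ containing the construction. Let $\pi$ be the inverse of its collapse and $\eta=\crit(\pi)$. The construction collapses to its restriction to $\eta$. By the claim, both direct limits collapse to $\lh(\cW_\eta)$, and
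\[
\pi(u_i^{\xi,\eta}(\gamma))=u_i^{\xi,\omega_1}(\gamma)=u_i^{\eta,\omega_1}(u_i^{\xi,\eta}(\gamma)).
\]
So $u_0^{\eta,\omega_1}=\pi\res\lh(\cW_\eta)=u_1^{\eta,\omega_1}$. Taking two such ordinals $\eta<\eta'$, we get $u_0^{\eta,\eta'}=u_1^{\eta,\eta'}$. The $u$-map determines the $v$-map, so
\[
I(\Phi_0^{\eta,\eta'})=I(\Phi_1^{\eta,\eta'}).
\]

Let $\alpha_\gamma$ denote the exit positions common to $\mS_0^{\eta,\eta+1}$ and $\mS_1^{\eta,\eta+1}$. By Lemma \ref{book}(a), $I(\Phi_i^{\eta,\eta+1})=\{\alpha_\gamma\mid\gamma+1\in b_i^\eta\}$. Let $\gamma+1\in b_0^\eta$ and put $\zeta=u_0^{\eta+1,\eta'}(\alpha_\gamma)$. By (\ref{comp}),
\[
\zeta\in I(\Phi_0^{\eta,\eta'})=I(\Phi_1^{\eta,\eta'}).
\]
By Lemma \ref{book}(b), $\zeta$ is not an exit position of $\mS_0^{\eta+1,\eta'}$, hence not one of $\mS_1^{\eta+1,\eta'}$. So $\zeta\notin I(\Phi_1^{\eta+1,\eta'})$. By (\ref{comp}) again, $\zeta=u_1^{\eta+1,\eta'}(\alpha_{\gamma'})$ for some $\gamma'+1\in b_1^\eta$. Now (\ref{origin}) gives $\gamma=\gamma'$. Thus $b_0^\eta=b_1^\eta$, a contradiction. \qed

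\section{Very strong hull condensation in $\zfc$}

\subsection{Premice with few Woodin cardinals}

Woodin cardinals of a premouse are always witnessed by its extender sequence.

\begin{definition}
Let $M$ be a pure extender premouse of degree $0$, and let $\langle\delta_\xi\mid\xi<\tau\rangle$ enumerate its Woodin cardinals. We say $M$ has \emph{few Woodin cardinals} if $\tau<\crit(E)$ for every total $E$ on the $M$-sequence. We put $\delta_\tau=o(M)$, $P_\tau=M$, and $P_\xi=M|\delta_\xi$ for $\xi<\tau$.
\end{definition}

Fix such a countable $M$. As usual, embeddings are taken to send the height of a model to the height of the target. We use the following observation.
\begin{quote}
$(\ddagger)$ If $E$ is the last extender of $Q$, and $Q$ has a Woodin cardinal $\delta\ge\kappa=\crit(E)$, then $Q$ has $\kappa$ Woodin cardinals below $\kappa$.
\end{quote}
Indeed, $\delta\le\lambda(E)$ is Woodin in $\mathrm{Ult}(Q,E)$. If $\delta<\lambda(E)$, reflect this below $\kappa$. If $\delta=\lambda(E)$, then $\kappa$ is Woodin, and the first case applies.

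\begin{lemma}\label{few}
No extender $E$ on the $M$-sequence has $\crit(E)\le\delta_\xi<\lh(E)$ with $\xi<\tau$. If $i\colon M\to N$ is the embedding of a non-dropping stack, then $N$ has few Woodin cardinals, they are the $i(\delta_\xi)$ for $\xi<\tau$, and $i$ is continuous at every $\delta_\xi$ for $\xi\le\tau$.
\end{lemma}

\begin{proof}
Given such an $E$, $(\ddagger)$ yields $\tau\ge\crit(E)$. If $\crit(E)<\delta_\xi$, then $E$ is total. If $\crit(E)=\delta_\xi$, there are total extenders with smaller critical points. Either way we have a contradiction.

For the rest, consider one ultrapower step. Its critical point is measurable by the sequence of the model to which it is applied, so it exceeds $\tau$. The Woodin cardinals below any cardinal $\gamma$ form a set in the model of size at most $\tau$, and this set is moved pointwise. If there is no largest cardinal, this accounts for all Woodin cardinals of the ultrapower, as the map is cofinal. If there is one, its being Woodin or not is preserved. For $\xi<\tau$, $\delta_\xi$ is regular and not measurable, so the map is continuous there. These properties pass to direct limits.
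\end{proof}

A stack $s$ \emph{keeps} $\delta_\xi$ if $\delta_\xi\in\dom(\ih^s)$. For $\xi=\tau$ this means that $s$ does not drop.

By Lemma \ref{few} and $(\ddagger)$, a tree $\cT$ on $M$ splits at $\delta_\xi$. It consists of a tree $\cT_0$ on $P_\xi$, followed, if $\cT_0$ does not drop, by a possibly trivial tree with critical points above $i^{\cT_0}(\delta_\xi)$. The tree $\cT$ keeps $\delta_\xi$ iff $\cT_0$ does not drop. Splitting both trees of a stack $t=\langle\cT,\cU\rangle$ gives a stack $\bar t=\langle\cT_0,\cU_0\rangle$ on $P_\xi$, which drops iff $t$ fails to keep $\delta_\xi$. We need two consequences.
\begin{enumerate}
\item[(S1)] If $t$ is by $\Sigma$, then $\bar t$ is by $\Sigma_{P_\xi}$. Its last pair is that of $t$, cut at $\ih^t(\delta_\xi)$ if $t$ keeps $\delta_\xi$. This follows from internal lift consistency and the fact that extenders above the cutpoint do not change the tail strategy below it.
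\item[(S2)] If $\cU$ is normal, then $V(\cT,\cU)$ splits with lower part $V(\cT_0,\cU_0)$. So it keeps $\delta_\xi$ iff $t$ does, and in that case the normalization map sends $\ih^t(\delta_\xi)$ to the image of $\delta_\xi$ along $V(\cT,\cU)$.
\end{enumerate}

\subsection{Two lemmas on branches}

A countable tree of successor length is \emph{iterable} if there is an $(\omega_1+1)$-strategy for continuing it normally. A cofinal branch $d$ of a tree $\cW$ on $M$ is \emph{full} if it does not drop and $\delta(\cW)$ is either a Woodin cardinal of $M_d^{\cW}$ or its height. By Lemma \ref{few}, this means that $\delta(\cW)=i_d(\delta_\xi)$ for some $\xi\le\tau$. Our first lemma is a version of the uniqueness of $Q$-structures.

\begin{lemma}\label{onefull}
Let $\cW$ be a countable tree on $M$ with distinct cofinal branches $d_0,d_1$ such that both $\cW\conc d_i$ are iterable. Then $d_0$ or $d_1$ is full.
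\end{lemma}

\begin{proof}
Suppose not, and let $\delta=\delta(\cW)$. Continue both trees by least disagreement. Let $R_0$ and $R_1$ be the last models, say with $R_0\trianglelefteq R_1$. Call the extenders added in this process \emph{new}. No new extender is used on both sides.

We first note that $\delta$ is Woodin in the exit level of every new extender, and that $\delta$ is Woodin in $R_0$ or is its height. If there are no new extenders, this follows from Fact \ref{zipper}. Otherwise let $\eta$ be the index of the first disagreement. By Fact \ref{zipper}, $\delta$ is Woodin in $M_{d_0}\|\eta=M_{d_1}\|\eta$. On a side that uses an extender indexed at $\eta$, $\eta$ is a cardinal of all later models. So the later exit levels and $R_0$ contain no further subsets of $\delta$.

Next, a side that uses a new extender drops along its main branch. Let $G$ be the first new extender on that branch. If $\crit(G)\le\delta$, then by $(\ddagger)$ and Lemma \ref{few}, $G$ cannot be applied without a drop to a non-dropping iterate of $M$. If $\crit(G)>\delta$, then $G$ is applied to an initial segment of $M_{d_i}$. Either $d_i$ drops, or, as $d_i$ is not full, $\delta$ is not Woodin in $M_{d_i}$. In the latter case $M_{d_i}$ has a subset of $\delta$ that the exit level of $G$ lacks, so applying $G$ causes a drop.

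If side $0$ uses no new extender, then $\delta$ is Woodin in $M_{d_0}=R_0$ or is its height, so $d_0$ drops. Thus side $0$ drops in either case. So $R_0$ is unsound and $R_0=R_1$. The same reasoning now shows that side $1$ drops.

The two main branches then have the same core and anticore map. Hence they use the same extenders from their last drops on \cite[1.24]{SS}. None of these can be new, so no new extenders were used at all. Then $d_0$ and $d_1$ have a common tail, a contradiction.
\end{proof}

Now let $(M,\Sigma)$ be a pure extender pair. A stack $s$ on $M$, not assumed to be by $\Sigma$, is \emph{realized by} $(t,\pi)$ if $t$ is a stack of length at most $2$ by $\Sigma$, the map $\pi\colon M^s_\infty\to M^t_\infty$ is nearly elementary, and $\pi\circ\ih^s=\ih^t$ as partial maps. We call $(\Sigma_t)^\pi$ the \emph{realized strategy}.

\begin{lemma}\label{rigid}
Let $s_0,s_1$ be realized stacks whose last trees are $\cW\conc d_0$ and $\cW\conc d_1$, where $d_0\ne d_1$. Suppose the realized strategies agree on $M(\cW)$. Then there are no $i$ and $\xi\le\tau$ such that $s_i$ keeps $\delta_\xi$ and $\ih^{s_i}(\delta_\xi)=\delta(\cW)$.
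\end{lemma}

\begin{proof}
Let $(t_i,\pi_i)$ realize $s_i$, and put $j_i=\ih^{s_i}$. Let $Q=M(\cW)$, and let $\Lambda$ be the common strategy for $Q$. Suppose $j_0(\delta_\xi)=\delta(\cW)$. Since $\pi_0\circ j_0=\ih^{t_0}$ is an iteration map,
\[
j_0\colon(P_\xi,\Sigma_{P_\xi})\to(Q,\Lambda).
\]
So $\pi_1\circ j_0$ is a map of pairs from $(P_\xi,\Sigma_{P_\xi})$ into $\pi_1(Q)$ with its $\Sigma_{t_1}$-strategy.

By Lemma \ref{few}, the Woodin cardinals of $Q$ have order type $\xi$. If $s_1$ keeps $\delta_\xi$, then $\delta(\cW)\le j_1(\delta_\xi)$, since otherwise all the $j_1(\delta_\zeta)$ with $\zeta\le\xi$ would be Woodin cardinals of $Q$. Thus whether or not $s_1$ keeps $\delta_\xi$, $\pi_1(Q)$ is an initial segment of the last model of $\bar t_1$.

By (S1) and the Dodd--Jensen lemma for $(P_\xi,\Sigma_{P_\xi})$, the stack $\bar t_1$ does not drop, its last model is $\pi_1(Q)$, and $\pi_1\circ j_1\le\pi_1\circ j_0$ on $\delta_\xi$. So $j_1(\delta_\xi)=\delta(\cW)$ and $j_1\le j_0$ on $\delta_\xi$. We may now exchange the sides, and so $j_0=j_1$ on $\delta_\xi$. The set $j_0[\delta_\xi]$ is cofinal in $\delta(\cW)$ and lies in the ranges of both $\ih_{d_0}$ and $\ih_{d_1}$. This contradicts Fact \ref{zipper}.
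\end{proof}

\subsection{The main theorems}

\begin{theorem}[$\zfc$]\label{positional}
Let $(M,\Sigma)$ be a pure extender pair with scope $H_\theta$, $\theta\ge\omega_2$, where $M$ is countable, has degree $0$, and has few Woodin cardinals. Let $s_0,s_1$ be countable non-dropping stacks of normal trees by $\Sigma$ with the same last model $N$. Then $\Sigma_{s_0}=\Sigma_{s_1}$ and $i^{s_0}=i^{s_1}$.
\end{theorem}

\begin{proof}
If the tail strategies differ, Theorem \ref{settle} gives a settled divergence $(\cW,d_0,d_1)$ on $N$. Take $\cT_i,\sigma_i$ for $s_i$ as in Fact \ref{pairs}(d). Then $s_i\conc\langle\cW\conc d_i\rangle$ is realized by $\langle\cT_i,\sigma_i(\cW\conc d_i)\rangle$ and the copy map. The realized strategies are the tails of $\Sigma$, so they agree on $M(\cW)$.

By Lemmas \ref{few} and \ref{onefull}, some $d_i$ is full over $N$. Then $\delta(\cW)=i_{d_i}(i^{s_i}(\delta_\xi))$ for some $\xi$, contradicting Lemma \ref{rigid}. So $\Sigma_{s_0}=\Sigma_{s_1}$. Two applications of Fact \ref{pairs}(c) give $i^{s_0}=i^{s_1}$.
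\end{proof}

For weak tree embeddings we need the copying construction of \cite{SS}, which uses no determinacy.

\begin{fact}[{\cite[4.14, 4.15]{SS}}]\label{weak}
Let $\cS,\cT$ be countable trees of successor length, with $\cT$ by $\Sigma$. Let $\pi$ be the last $t$-map of a non-dropping extended weak tree embedding of $\cS$ into $\cT$. Then $\pi\circ\ih^{\cS}=\ih^{\cT}$, and $\cS$ is iterable. If $\cU$ is a countable normal tree on $M^{\cS}_\infty$ and $\pi\cU$ is by $\Sigma_{\cT}$, then $V(\cS,\cU)$ has a weak tree embedding into $V(\cT,\pi\cU)$.\footnote{The last assertion is the counterpart for weak embeddings of the second supplementary clause of \cite[2.23]{SS}. That paper gives the copying calculations for ordinary tree embeddings and states the weak versions. Theorem \ref{vshc} depends on the weak versions, as does \cite[4.18]{SS}. Theorems \ref{adthm}, \ref{settle} and \ref{positional} do not.}
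\end{fact}

\begin{theorem}[$\zfc$]\label{vshc}
Let $(M,\Sigma)$ be as in Theorem \ref{positional}. Let $\cS,\cT$ be countable trees on $M$, with $\cT$ by $\Sigma$, and let $\Phi\colon\cS\to\cT$ be a weak tree embedding. Then $\cS$ is by $\Sigma$. If $\Phi$ is extended and non-dropping, with last $t$-map $\pi$, then $\Sigma_{\cS}=(\Sigma_{\cT})^\pi$.
\end{theorem}

\begin{proof}
By induction on length, it is enough for the first assertion to consider the following situation. The tree $\cS$ has limit length and is by $\Sigma$, and $\cS\conc c_0$ has a weak tree embedding into $\cT$. We suppose that $c_1=\Sigma(\cS)$ differs from $c_0$, and derive a contradiction.

Cut $\cT$ at the $v$-image of the last node, and let $\pi$ be the last $s$-map. Then $\cS\conc c_0$ is realized by $(\cT,\pi)$, and $\cS\conc c_1$ is realized by itself. Both trees are iterable, by Fact \ref{weak}. Let $\Lambda_0,\Lambda_1$ be the realized strategies for $M(\cS)$. If they are equal, then Lemmas \ref{onefull} and \ref{rigid} contradict each other.

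So they differ, and Theorem \ref{settle} gives a settled divergence $(\cW,d_0,d_1)$ for them. Let
\[
s_i=\langle\cS\conc c_i,\ \cW\conc d_i\rangle,\qquad \cV_i=V(\cS\conc c_i,\cW\conc d_i).
\]
The stack $s_1$ is by $\Sigma$, and $s_0$ is realized by $\langle\cT,\pi(\cW\conc d_0)\rangle$ and the copy map. The realized strategies agree on $M(\cW)$.

As in the successor step of the proof of Theorem \ref{settle}, the two quasi-normalizations have the same exit extenders. So $\cV_0$ and $\cV_1$ share an initial segment $\cY$, whose length is the supremum of the exit positions. By Lemma \ref{book}(c), they choose distinct cofinal branches $y_0,y_1$ of $\cY$. The tree $\cY\conc y_1$ is by $\Sigma$, and $\cY\conc y_0$ has a weak tree embedding into a tree by $\Sigma$, by Fact \ref{weak}. So both are iterable. By Lemma \ref{onefull}, some $y_i$ is full, say with $\delta(\cY)=i_{y_i}(\delta_\xi)$.

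The remainder of $\cV_i$ is then above $\delta(\cY)$. By (S2), $s_i$ keeps $\delta_\xi$, and the normalization map $\sigma$ satisfies
\[
\sigma(\ih^{s_i}(\delta_\xi))=\delta(\cY).
\]
Also $\sigma$ maps $\delta(\cW)$ cofinally into $\delta(\cY)$, because it sends the lengths of the extenders of $\cW$ to those of the exit extenders. Hence $\ih^{s_i}(\delta_\xi)=\delta(\cW)$, contradicting Lemma \ref{rigid}.

For the second assertion, return to the $\cS$, $\cT$ and $\pi$ of the statement. Let $\cU$ be a countable $\lambda$-separated tree of limit length by both $\Sigma_{\cS}$ and $(\Sigma_{\cT})^\pi$, and let $e$ be the branch chosen by the latter. By Fact \ref{weak} and the first assertion, $V(\cS,\cU\conc e)$ is by $\Sigma$. Since $\Sigma$ quasi-normalizes well, Lemma \ref{book}(c) gives $e=\Sigma_{\cS}(\cU)$. Now apply Fact \ref{pairs}(b).
\end{proof}

Besides very strong hull condensation, the proof of full normalization in \cite{SS} uses $\adp$ for two things. One is the Steel--Trang condensation theorem for levels of mice (\cite{ST}, \cite[4.1]{SS}), which is needed to construct $X(s)$. The other is that $\Sigma$ normalizes well, and does not merely quasi-normalize well. We have not reproved these in $\zfc$, so we state them as hypotheses.

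\begin{corollary}[$\zfc$]\label{zfccor}
Let $(M,\Sigma)$ be as in Theorem \ref{positional}. Suppose that $\Sigma$ normalizes well, and that the conclusion of \cite[4.1]{SS} holds for countable pure extender pairs with scope $H_\theta$. Then for every countable simple stack $s$ by $\Sigma$ of finite length, there is a unique normal $\lambda$-tight tree by $\Sigma$ with the same last pair as $s$.
\end{corollary}

\begin{proof}
The construction in \cite[\S4.4]{SS} gives a normal $\lambda$-tight tree $X(s)$ with the same last model as $s$. It also gives a weak tree embedding of $X(s)$ into $W(s)$ whose last $t$-map is the embedding normalization map $\sigma$. As $\Sigma$ normalizes well, $W(s)$ is by $\Sigma$ and $\Sigma_s=(\Sigma_{W(s)})^\sigma$. By Theorem \ref{vshc}, $X(s)$ is by $\Sigma$ and $\Sigma_{X(s)}=\Sigma_s$. Uniqueness holds because a normal $\lambda$-tight tree by $\Sigma$ is determined by its last model.
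\end{proof}

\begin{thebibliography}{99}
\bibitem{extent} D.~A. Martin and J.~R. Steel, \emph{The extent of scales in $L(\R)$}, in Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983.
\bibitem{MS} D.~A. Martin and J.~R. Steel, \emph{Iteration trees}, J. Amer. Math. Soc. 7 (1994), 1--73.
\bibitem{sargsyan} G. Sargsyan, \emph{Hod mice and the mouse set conjecture}, Mem. Amer. Math. Soc. 236 (2015).
\bibitem{stacks} F. Schlutzenberg, \emph{Iterability for (transfinite) stacks}, J. Math. Log. 21 (2021), 2150008.
\bibitem{full} F. Schlutzenberg, \emph{Full normalization for transfinite stacks}, arXiv:2102.03359.
\bibitem{SS} B. Siskind and J.~R. Steel, \emph{Full normalization for mouse pairs}, arXiv:2207.11065.
\bibitem{outline} J.~R. Steel, \emph{An outline of inner model theory}, in Handbook of Set Theory, Springer, 2010.
\bibitem{book} J.~R. Steel, \emph{A comparison process for mouse pairs}, Lecture Notes in Logic 51, Cambridge University Press, 2022.
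\bibitem{suslin} J.~R. Steel, \emph{Mouse pairs and Suslin cardinals}, preprint.
\bibitem{reflection} J.~R. Steel and N. Trang, \emph{$\adp$, derived models, and $\Sigma_1$-reflection}, preprint.
\bibitem{ST} J.~R. Steel and N. Trang, \emph{Condensation for mouse pairs}, arXiv:2207.03559.
\end{thebibliography}

\end{document}
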